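\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{ques}[teo]{Question}

\title[Rational approximation on Cantor type sets]{An elementary proof of the failure of rational approximation on some Cantor type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of A.~O'Farrell, A.~Mas-Blesa constructed a compact set $K=(E\times[0,1])\cup([0,1]\times E)\subseteq\C$ on which some continuous function, analytic in the interior, is not a uniform limit of rational functions. A short proof of this theorem is given. It rests on the residue theorem and uses neither Vitushkin's theorem nor analytic capacity. Both the set and the function are explicit.
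\end{abstract}

\maketitle

\section{Introduction}
Let $K\subseteq\C$ be compact. We write $A(K)$ for the algebra of those continuous functions on $K$ that are analytic at every interior point, and $R(K)$ for the subalgebra of uniform limits on $K$ of functions analytic near $K$. By Runge's theorem, $R(K)$ is also the uniform closure of the rational functions with poles off $K$.

The first set with $R(K)\neq A(K)$ was the Swiss cheese of Roth \cite{Roth}. Examples with interior points can be found in the article of Dolzhenko \cite{Dolzhenko} and in \cite[Section VIII.9]{Gamelin}, and Vitushkin \cite{Vitushkin} characterized the equality of the two algebras by means of the continuous analytic capacity $\alpha$. The following problem of O'Farrell is recorded in \cite{Mas}.

\begin{ques}
Does $R(K)=A(K)$ hold for every set of the form $K=(K_{1}\times[0,1])\cup([0,1]\times K_{2})$, with $K_{1},K_{2}\subseteq[0,1]$ compact?
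\end{ques}

Mas-Blesa \cite{Mas} showed that it does not, and the purpose of this note is to give a simpler proof of his theorem. We begin by recalling his construction.

For $n\geq0$, let $I_{n}^{1},\ldots,I_{n}^{2^{n}}$ be the closed intervals of length $3^{-n}$ that remain at step $n$ of the construction of the ternary Cantor set $\CC(1/3)$. Given numbers $0<\delta_{n}<3^{-n-1}$, let $J_{n}^{j}$ be the open interval of length $\delta_{n}$ concentric with $I_{n}^{j}$, and set
$$E=[0,1]\setminus\bigcup_{n=0}^{\infty}\bigcup_{j=1}^{2^{n}}J_{n}^{j},\qquad K=(E\times[0,1])\cup([0,1]\times E).$$
Thus $K$ is the unit square with all the {\em holes} $J_{n}^{j}\times J_{m}^{k}$ removed. The main theorem of \cite{Mas} says that $R(K)\neq A(K)$ for some sequence $\delta_{n}$. We prove it in the following form.

\begin{teo}\label{main}
Let $\eta=1-\log_{3}2$, so that $3^{-\eta}=2/3$. If
$$\sigma:=\sum_{n=0}^{\infty}2^{n}\delta_{n}^{\eta}<\infty,$$
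then $R(K)\neq A(K)$. In particular, one may take $\delta_{n}=9^{-n-1}$.
\end{teo}

The proof in \cite{Mas} estimates the Hausdorff content of the union of the holes and then contradicts Vitushkin's criterion. For this it also needs to know that $\alpha$ is dominated by the content, that sets of dimension greater than $1$ have positive capacity, and that the boundary of a square is negligible for $\alpha$. It requires $\sigma$ to be small compared with the capacity of $\CC(1/3)\times\CC(1/3)$.

We follow instead the classical method of the Swiss cheese examples cited above, where one integrates over the outer boundary and subtracts the integrals around the holes. It does not apply to $K$ as it stands, because the perimeters of the holes $J_{0}^{1}\times J_{m}^{k}$ already have infinite sum. Our observation is that the holes can be grouped into explicit disjoint rectangles whose boundaries lie in $K$ and have finite total length. The use of $\CC(1/3)\times\CC(1/3)$ as the obstruction, and the idea of covering the holes in a strip at the scale of its width, come from \cite{Mas}. Enlarging holes so as to obtain disjoint ones is a device also used, for discs, by Feinstein and Heath \cite{FH}.

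Throughout, $Q=[0,1]^{2}$ and $\CC=\CC(1/3)\times\CC(1/3)$. A {\em rectangle} $S$ is a product of two bounded intervals, each open or closed. Its boundary $\partial S$ is oriented counterclockwise and has length $\ell(\partial S)$. The supremum norm on $K$ is denoted by $\|\cdot\|_{K}$.

\section{Proof of the main result}
We need two lemmas. The first one provides the contours of integration, and the second one the function that cannot be approximated.

\begin{lema}\label{rect}
There is a countable family $\FF$ of rectangles contained in $Q$ such that
\begin{itemize}
\item[(i)] $\partial S\subseteq K$ and $\overline{S}\cap\CC=\emptyset$ for every $S\in\FF$;
\item[(ii)] each point of $Q\setminus K$ is interior to exactly one $S\in\FF$;
\item[(iii)] $\sum_{S\in\FF}\ell(\partial S)\leq24\sigma$.
\end{itemize}
\end{lema}

\begin{proof}
Let $p_{n}$ be the integer with $3^{-p_{n}-1}<\delta_{n}\leq3^{-p_{n}}$, and note that $p_{n}>n$. Let $\FF$ consist of all the rectangles of the following three types:
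\begin{itemize}
\item[(a)] $J_{n}^{j}\times I_{p_{n}}^{k}$,
\item[(b)] $I_{p_{m}}^{j}\times J_{m}^{k}$,
\item[(c)] $J_{n}^{j}\times J_{m}^{k}$ with $m<p_{n}$ and $n<p_{m}$.
\end{itemize}

The closure of $J_{n}^{j}$ lies in the open middle third of $I_{n}^{j}$, so these closures are disjoint from each other and from $\CC(1/3)$. In particular, the endpoints of all the intervals $I_{n}^{j}$ and $J_{n}^{j}$ belong to $E$. This gives (i).

To prove (ii), take a point $w$ in a hole $J_{n}^{j}\times J_{m}^{k}$. A rectangle of type (a) containing $w$ must have $J_{n}^{j}$ as its first factor. Now $J_{m}^{k}$ lies in exactly one of the disjoint intervals $I_{p_{n}}^{l}$ if $m\geq p_{n}$, and meets none of them if $m<p_{n}$. Hence $w$ is interior to exactly one rectangle of type (a) if $m\geq p_{n}$, and to none otherwise. The same holds for type (b) with the condition $n\geq p_{m}$. The two conditions exclude each other, since the first implies $m>n$ and the second $n>m$. Finally, $w$ lies in a rectangle of type (c), namely its own hole, exactly when both conditions fail.

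For (iii), by the symmetry between the two coordinates, it suffices to add the perimeters of the rectangles of type (a) and of those of type (c) with $\delta_{m}\leq\delta_{n}$, and to double the result. For a given $n$ there are $2^{n+p_{n}}$ of the former and at most $2^{n}\sum_{m<p_{n}}2^{m}<2^{n+p_{n}}$ of the latter, and each has perimeter at most $4\cdot3^{-p_{n}}$. Since $(2/3)^{p_{n}+1}=(3^{-p_{n}-1})^{\eta}<\delta_{n}^{\eta}$, we get
\[\sum_{S\in\FF}\ell(\partial S)\leq16\sum_{n=0}^{\infty}2^{n}(2/3)^{p_{n}}\leq24\sigma.\qedhere\]
\end{proof}

The next lemma is a classical fact about Cauchy transforms (see, for instance, \cite{Garnett}). We include its short proof.

\begin{lema}\label{func}
There is a continuous function $f:\C\longrightarrow\C$, analytic on $\C\setminus\CC$, such that $\int_{\partial Q}f\,dz=2\pi i$.
\end{lema}

\begin{proof}
Let $\mu$ be the product of the usual Cantor measure with itself, that is, the probability measure on $\CC$ that gives mass $4^{-n}$ to each square $I_{n}^{j}\times I_{n}^{k}$. An open disc of radius $3^{-n}$ meets at most four of these squares, so its mass is at most $4^{1-n}$. Consider the continuous functions
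$$h_{n}(z)=\frac{\overline{z}}{\max(|z|^{2},9^{-n})},\qquad f_{n}(z)=\int h_{n}(z-w)\,d\mu(w).$$
We have $|h_{n}|\leq3^{n}$ everywhere, and $h_{n}(z)=h_{n+1}(z)=1/z$ for $|z|\geq3^{-n}$. Therefore
$$|f_{n+1}-f_{n}|\leq(3^{n+1}+3^{n})\,4^{1-n}=16\,(3/4)^{n},$$
and $f_{n}$ converges uniformly on $\C$ to a continuous function $f$. Off $\CC$ we have $f(z)=\int(z-w)^{-1}d\mu(w)$, which is analytic. By Fubini's theorem, the integral of $f$ over the boundary of $[-t,1+t]^{2}$ equals $2\pi i$ for every $t>0$. As $f$ is continuous, we may let $t\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Note that $\partial Q\subseteq K$, because $0,1\in E$. For $g$ continuous on $K$, put
$$\Lambda(g)=\int_{\partial Q}g\,dz-\sum_{S\in\FF}\int_{\partial S}g\,dz.$$
By (i) and (iii) of lemma \ref{rect}, this linear functional is well defined and $|\Lambda(g)|\leq(4+24\sigma)\|g\|_{K}$.

Let $g$ be a rational function with poles off $K$. By the residue theorem and (ii), the integral over $\partial Q$ and the sum over $\FF$ are both equal to $2\pi i$ times the sum of the residues of $g$ in $Q\setminus K$. Thus $\Lambda(g)=0$, and by continuity $\Lambda$ vanishes on $R(K)$.

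Now let $f$ be the function of lemma \ref{func}. Every square $I_{n}^{j}\times I_{n}^{k}$ contains the hole $J_{n}^{j}\times J_{n}^{k}$, so no point of $\CC$ is interior to $K$. Hence $f\in A(K)$. By (i) and Cauchy's theorem, $\int_{\partial S}f\,dz=0$ for all $S\in\FF$. So $\Lambda(f)=2\pi i$, and $f\notin R(K)$.

Finally, for $\delta_{n}=9^{-n-1}$ we have $\sigma=\sum_{n\geq0}2^{n}(4/9)^{n+1}=4$.
\end{proof}

The proof also shows that $\|f-g\|_{K}\geq2\pi/(4+24\sigma)$ for every $g\in R(K)$. For $\delta_{n}=9^{-n-1}$ this bound is $\pi/50$.

\begin{thebibliography}{9}

\bibitem{Dolzhenko} E. P. Dolzhenko, {\em On approximation on closed regions and on null-sets}, Dokl. Akad. Nauk SSSR {\bf 143} (1962), 771--774.

\bibitem{FH} J. F. Feinstein and M. J. Heath, {\em Swiss cheeses, rational approximation and universal plane curves}, Studia Math. {\bf 196} (2010), 289--306; arXiv:1501.04008.

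\bibitem{Gamelin} T. W. Gamelin, {\em Uniform algebras}, Prentice-Hall, Englewood Cliffs, N.J., 1969.

\bibitem{Garnett} J. Garnett, {\em Analytic capacity and measure}, Lecture Notes in Math. {\bf 297}, Springer-Verlag, Berlin, 1972.

\bibitem{Mas} A. Mas-Blesa, {\em Failure of rational approximation on some Cantor type sets}, Proc. Amer. Math. Soc. {\bf 137} (2009), 635--640; arXiv:1902.06233.

\bibitem{Roth} A. Roth, {\em Approximationseigenschaften und Strahlengrenzwerte meromorpher und ganzer Funktionen}, Comment. Math. Helv. {\bf 11} (1938), 77--125.

\bibitem{Vitushkin} A. G. Vitushkin, {\em The analytic capacity of sets in problems of approximation theory}, Russian Math. Surveys {\bf 22} (1967), no. 6, 139--200.

\end{thebibliography}

\end{document}
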